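\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cores}{\mathrm{cor}}

\title[Hilbert's Theorem 90 for Kaplansky radicals]{Hilbert's Theorem 90 for Kaplansky radicals of finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{Kaplansky radical} $R(F)$ of a field $F$ of characteristic not $2$ is the group of elements which are norms from every quadratic extension. Let $K/F$ be a quadratic extension. If either $R(F)$ or $R(K)$ has finite index, then the elements of $K^\times$ with norm in $R(F)$ are exactly those of $F^\times R(K)$.

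This settles the finite-index case of the H-conjecture of Kijima and Nishi, which is false without a finiteness hypothesis. We prove the analogous statement for every prime. We also show that the conclusion can fail when $F$ and $K$ each have only one quaternion division algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $F$ a field containing a primitive $p$th root of unity $\zeta$. The \emph{radical} $R(F)$ is the group of elements of $F^\times$ which are norms from every cyclic extension of $F$ of degree $p$. It contains $F^{\times p}$, and $F^\times/R(F)$ is the part of $F^\times/F^{\times p}$ that is seen by cyclic algebras. For $p=2$, it was introduced by Kaplansky \cite{Kap}, and Cordes \cite{Cordes} observed that many results on quadratic forms remain true when the group of squares is replaced by the radical.

If $K/F$ is quadratic with norm map $\Nm$, Hilbert's Theorem 90 gives $\Nm^{-1}(F^{\times 2})=F^\times K^{\times 2}$. The \emph{H-conjecture} of Kijima and Nishi \cite{KN1,KN2} predicts that here, too, squares can be replaced by radicals:
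\begin{equation}
\label{H}
\Nm^{-1}(R(F))=F^\times R(K).
\end{equation}
Becher and Leep \cite{BL} showed that \eqref{H} does not hold for all fields. What remains is to decide it under a finiteness hypothesis, a question raised again recently, for all $p$, in \cite{BFLQ}. We prove it whenever one of the two radicals has finite index.

\begin{thm}
\label{main}
Let $K/F$ be cyclic of degree $p$, and let $\sigma$ generate $\Gal(K/F)$. If $[F^\times:R(F)]$ or $[K^\times:R(K)]$ is finite, then
$$\Nm^{-1}(R(F))=F^\times\,(K^\times)^{\sigma-1}\,R(K).$$
\end{thm}

For $p=2$, we have $\sigma(w)/w=\Nm(w)/w^2\in F^\times R(K)$, so this is \eqref{H}. The groups $F^\times/F^{\times p}$ and $K^\times/K^{\times p}$ may be infinite. The extension $\C(t)/\R(t)$ shows that $R(K)$ can have finite index when $R(F)$ does not. In the other direction, finiteness is inherited:

\begin{thm}
\label{up}
Suppose $R(F)$ has finite index, and let $K$ be a finite extension of $F$ contained in its maximal pro-$p$ extension. Then $R(F)\subset R(K)$ and
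$$[K^\times:R(K)]\le [F^\times:R(F)]^{[K:F]}.$$
\end{thm}

Every element of $R(F)$ is a norm from each cyclic extension of degree $p$. Climbing a tower of such extensions, we deduce from the two theorems that $R(F)=F^{\times p}\,\Nm_{K/F}(R(K))$ for all $K/F$ as in Theorem~\ref{up}.

A field whose radical has finite index has only finitely many cyclic algebras of degree $p$. This weaker kind of finiteness is not enough, even in its most restrictive non-trivial form.

\begin{thm}
\label{sharp}
For every $p$, there exists a cyclic extension $K/F$ of degree $p$, with $\zeta\in F$ and
$$\Br(F)[p]\cong\Br(K)[p]\cong\Z/p\Z,$$
for which the conclusion of Theorem~\ref{main} is false.
\end{thm}

Several lines of earlier work bear on these results.

\begin{enumerate}[leftmargin=10pt, labelwidth=0pt, labelsep=5pt, align=left]
\item[1.]\textbf{Quadratic forms.} Kijima and Nishi \cite{KN1,KN2} verified \eqref{H} for special classes of fields, notably quasi-pythagorean ones.

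\item[2.]\textbf{Generic splitting.} The counterexample of Becher and Leep \cite{BL} is the closest predecessor of Theorem~\ref{sharp}. Our example is built from a tower of function fields, a method which goes back to Merkurjev's work on the $u$-invariant \cite{Mer}.

\item[3.]\textbf{Pro-$p$ groups.} Blumer, Feuerpfeil, Lopes, and Quadrelli \cite{BFLQ} translate the conjecture into a statement about cup products, formulate it for all $p$, and establish it for several classes of fields and groups.

\item[4.]\textbf{Valuation theory.} Pstr\k{a}gowski \cite{P} has proved the Elementary Type Conjecture, which describes the maximal pro-$p$ Galois group of $F$ when $F^\times/F^{\times p}$ is finite. In that case, Theorems~\ref{main} and~\ref{up} can be extracted from his description. We use two of his ideas: the construction of a valuation from an indecomposable symbol (Proposition~\ref{topology}), and the passage to a finest compatible valuation (Lemma~\ref{tame} and the first half of the proof of Proposition~\ref{local}).
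\end{enumerate}

The plan is as follows. In \S2, we give the construction of valuations, with proof, in the form we need. When the residue characteristic is $p$, one must then recognize a local field. In \cite{P}, this is done by a theorem of Efrat, in a setting where there are finitely many $p$th power classes. In \S3, we prove a substitute which assumes only that the radical has finite index. The point is to apply the Hales--Jewett theorem with increments of prescribed valuation. In \S4, we decompose $F^\times/R(F)$ canonically into local pieces and deduce Theorem~\ref{up}.

Theorem~\ref{main} is proved in \S5. Since $R(F)$ may have infinite index, we cannot decompose over $F$. We decompose over $K$ instead, and let $\sigma$ permute the pieces. Those which it moves form a free $\F_p[\sigma]$-module. Those which it fixes come from $\sigma$-invariant valuations, and there the classical Theorem 90 applies to the henselizations. Theorem~\ref{sharp} is proved in \S6, which depends only on Proposition~\ref{facts}.

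\section{Steinberg symbols and the Kowalsky--D\"urbaum theorem}

In this section, we attach a valuation to an indecomposable symbol. All fields are assumed to contain $\zeta$. We write $k_nE$ for the Milnor $K$-group $K_n^M(E)/p$. The ring, maximal ideal, and value group of a valuation $v$ are denoted $\cO_v$, $\m_v$, and $\Gamma_v$.

\begin{prop}
\label{facts}
For every field $E$, the following hold.
\begin{enumerate}
\item We have $k_nE\cong H^n(E,\F_p)$ for $n=1,2$. In particular, $k_2E\cong\Br(E)[p]$.
\item We have $\{x,y\}=0$ in $k_2E$ if and only if $y$ is a norm from $E(\sqrt[p]{x})$. Thus $R(E)$ consists of the $y$ such that $\{x,y\}=0$ for all $x$.
\item If $E$ is a finite extension of $\Q_p$, then $k_2E\cong\Z/p\Z$ and $R(E)=E^{\times p}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is Kummer theory together with the Merkurjev--Suslin theorem \cite{MS}. Part (2) is then the splitting criterion for cyclic algebras \cite[\S4.7]{GS}. Part (3) is local class field theory \cite[Chapter XIV]{Serre}.
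\end{proof}

By a \emph{symbol} on $E$, we mean a surjective homomorphism $c\colon E^\times\to V$ and a bilinear map $b\colon V\times V\to B$, where $V$ and $B$ are $\F_p$-vector spaces, such that
$$c(x)\perp c(1-x)\qquad (x\neq 0,1).$$
Here $\perp$ is orthogonality for $b$. Equivalently, $b(c(x),c(y))$ is the image of $\{x,y\}$ under a linear map $k_2E\to B$. It follows that $b$ is antisymmetric and that $c(x)\perp c(-x)$. The symbol is \emph{non-degenerate} if $V^\perp=0$. For example, the \emph{universal symbol}, with $V=E^\times/R(E)$ and $B=k_2E$, is non-degenerate.

A \emph{projector} of a symbol is an idempotent endomorphism $\pi$ of $V$ such that $\pi V\perp(1-\pi)V$ and $\pi c(x)\perp\pi c(1-x)$ for all $x\ne0,1$. The symbol is \emph{indecomposable} if its only projectors are $0$ and $1$.

Given a symbol, we put $S=\{h-1\mid h\in\ker c\}$. Note that $0\in S$. If $n\in S$ and $y\neq -1,n$, then $(1+y)/(1+n)$ and $(n-y)/(1+n)$ have sum $1$, so
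\begin{equation}
\label{perp}
c(1+y)\perp c(n-y).
\end{equation}

Let $u$ be a valuation on $E$ with residue field $\kappa$ and $p$-divisible value group. Dividing by a $p$th power to obtain a unit, and then reducing, we get a surjection $\phi_u\colon E^\times\to k_1\kappa$ with kernel $(1+\m_u)E^{\times p}$.

\begin{lem}
\label{residue}
Let $\bar c\colon k_1\kappa\to V$ be a linear surjection and $b$ a bilinear map on $V$. Then $(\bar c,b)$ is a symbol on $\kappa$ if and only if $(\bar c\phi_u,b)$ is a symbol on $E$. In this case, the two symbols have the same projectors.
\end{lem}

\begin{proof}
The relations for $\kappa$ are exactly the relations for $E$ in which $x$ and $1-x$ are both units. If one of $x$, $1-x$ has positive value, then $\phi_u$ kills the other. If $u(x)<0$, then $\phi_u(1-x)=\phi_u(-x)$, and the relation follows from $\bar c(\xi)\perp\bar c(-\xi)$ for $\xi\in\kappa^\times$. This proves the first assertion. The second follows on applying it to $\pi\bar c$.
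\end{proof}

Coloring a field by the cosets of a multiplicative subgroup and rescaling a monochromatic configuration is a device used in \cite{BS,Tu,IL}. We need to keep track of the increments.

\begin{lem}
\label{HJ}
Let $H\subset E^\times$ be a subgroup of finite index and $A\subset E^\times$ a finite set. There exists $N$ with the following property. Suppose $z_1,\ldots,z_N\in E$ are such that all the elements
\begin{equation}
\label{grid}
1+a_1z_1+\cdots+a_Nz_N\qquad(a_j\in A\cup\{0\})
\end{equation}
are non-zero. Then there exist an element $x$ of the form \eqref{grid} and a non-empty subsum $d$ of $z_1,\ldots,z_N$ such that $1+ad/x\in H$ for all $a\in A$.

In particular, if $E$ is infinite, then $1+A\epsilon\subset H$ for some $\epsilon\ne0$.
\end{lem}

\begin{proof}
Color each word in $(A\cup\{0\})^N$ by the coset of $H$ containing \eqref{grid}. For $N$ large, the Hales--Jewett theorem \cite{HJ} gives a monochromatic combinatorial line. Its image is $\{x+ad\mid a\in A\cup\{0\}\}$, where $d$ is the sum of the $z_j$ over the moving coordinates. Dividing by $x$ gives the first claim. For the second, choose $(z_j)$ outside finitely many hyperplanes, so that the elements \eqref{grid} and the non-empty subsums are all non-zero.
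\end{proof}

The next result is due to Pstr\k{a}gowski \cite[Theorem 2.1]{P}, who states it for direct summands of Milnor $K$-theory. We adapt his proof.

\begin{prop}
\label{topology}
Let $(c,b)$ be a non-degenerate indecomposable symbol on $E$ with $2\le\dim V<\infty$. Then $\ker c$ is open in the topology of some non-trivial valuation on $E$.
\end{prop}

\begin{proof}
As $V$ is not cyclic, $E$ is infinite. For finite $A\subset E^\times$, let $U_A=\{x\in E\mid Ax\subset S\}$. By Lemma~\ref{HJ}, $U_A\neq\{0\}$. Fix a finite set $T\subset E\setminus\{0,1\}$ on which $(c(t),c(1-t))$ takes all of its values. Both $c(t)$ and $c(t/(t-1))$ take every non-zero value of $V$ on $T$.

Let $X_A(x)$ be the span of the $c(1+ax)$ for $a\in A$, with the convention that $X_A(x)=V$ if some $1+ax$ vanishes. Thus $X_A(x)=0$ exactly when $x\in U_A$. We have
\begin{equation}
\label{X}
c(1-n/x)\perp X_A(x)\qquad(n\in U_A,\ x\notin U_A).
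\end{equation}
Indeed, if $1+ax=0$ for some $a\in A$, then $c(1-n/x)=c(1+an)=0$. Otherwise, we apply \eqref{perp} with $y=ax$ to the elements $an$ and $0$ of $S$, and subtract.

Given $A$, choose $n\ne0$ such that $n$ and all $tn$ ($t\in T$) lie in $U_A$. Let $A'$ be obtained from $A$ by adjoining $-1/n$ and all $-1/(tn)$. We claim that if $X=X_A(x)$ is neither $0$ nor $V$, then $X_{A'}(x)$ is strictly larger than $X$.

Suppose not. Then $x\neq n,tn$, and $c(1-x/n)$ and $c(1-x/(tn))$ lie in $X$. For $t\in T$, put $s=(tn-x)/(n-x)$. The identities
$$s=\frac{1-tn/x}{1-n/x}=t\,\frac{1-x/(tn)}{1-x/n},\qquad 1-s=\frac{1-t}{1-x/n},$$
together with \eqref{X}, show that $c(s)\in X^\perp$, and that $c(s)\equiv c(t)$ and $c(1-s)\equiv c(1-t)$ modulo $X$. Hence $V=X+X^\perp$, and the sum is direct by non-degeneracy. If $\pi$ is the projection onto $X^\perp$, then
$$b(\pi c(t),\pi c(1-t))=b(c(s),c(1-s))=0.$$
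So $\pi$ is a projector other than $0$ and $1$, and this contradiction proves the claim.

Iterating $\dim V$ times, we obtain a finite set $A^*\supset A$ with $X_{A^*}(x)=V$ for all $x\notin U_A$. By \eqref{X}, $-n/x\in S$ whenever $n\in U_{A^*}$ and $x\notin U_A$. Therefore, for every finite $C\subset E^\times$,
\begin{equation}
\label{quotient}
n/x\in U_C\qquad(n\in U_{-A^*C},\ x\notin U_A).
\end{equation}

We now check that the $U_A$ form a base of neighborhoods of $0$ for a ring topology. They are closed under finite intersections and under scaling by $E^\times$. Their intersection is $\{0\}$, since $x\notin U_{\{-1/x\}}$.

For multiplication, choose $a$ with $c(a)\neq0$, and let $A=\{1,a,a^{-1}\}$. If $m$ and $1/m$ both belonged to $U_A$, we would have $c(m)=c(1+m)-c(1+1/m)=0$, and likewise $c(am)=0$, which is absurd. So \eqref{quotient} gives $U_{-A^*C}\cdot U_A\subset U_C$.

For addition and subtraction, it suffices, by scaling, to find $D$ with $U_D+U_D\subset S$. Let $D$ consist of all $1/t$ and $1/(1-t)$ for $t\in T$. For $m,n\in U_D$ and $t\in T$, write
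$$w=1+m+n=(t+m)+(1-t+n).$$
The two summands have classes $c(t)$ and $c(1-t)$. Taking $t$ with $c(t/(t-1))\ne0$, we see that $w\neq0$. For every $t\in T$, we then have
$$0=b\bigl(c(t)-c(w),\,c(1-t)-c(w)\bigr)=b\bigl(c(w),\,c(t/(t-1))\bigr),$$
so $c(w)=0$, as required.

We thus have a non-discrete Hausdorff ring topology in which $\ker c$ is open. By \eqref{quotient}, if $xy\in U_{-A^*A}$, then $x\in U_A$ or $y\in U_A$. The theorem of Kowalsky--D\"urbaum and Fleischer \cite[Theorem B.1]{EP} says that such a topology is induced by a non-trivial valuation or by an archimedean absolute value. In the latter case, open subgroups of $E^\times$ have index at most $2$, whereas $|V|\ge4$.
\end{proof}

\section{The Hales--Jewett theorem in mixed characteristic}

In this section, we characterize the finite extensions of $\Q_p$ by their radicals. Throughout, $L$ is a field of characteristic $0$, complete for a valuation $v\colon L^\times\to\R$ of residue characteristic $p$, with maximal ideal $\m$. By Hensel's lemma, $1+p^2\m\subset L^{\times p}$.

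\begin{lem}
\label{units}
If $R(L)$ has finite index and $L$ is not a finite extension of $\Q_p$, then $1+\m\subset R(L)$.
\end{lem}

\begin{proof}
We use the universal symbol, so $S=R(L)-1$. Suppose $\m\not\subset S$, and let
$$\gamma=\sup\{v(y)\mid y\in\m\setminus S\}.$$
Then $0<\gamma\le 2v(p)$. For $y\in\m\setminus S$, the homomorphism $\chi(x)=\{1+y,x\}$ is non-zero. By \eqref{perp},
\begin{equation}
\label{chi}
\chi(n-y)=0\qquad(n\in S).
\end{equation}
Taking $n=0$ and $n=ys$, we see that $\chi(1-s)=0$ whenever $v(ys)>\gamma$. Writing $n-y=n(1-y/n)$, we deduce
\begin{equation}
\label{large}
\chi(n)=0\qquad\text{if $n\in S$ and $v(n)<2v(y)-\gamma$}.
\end{equation}
We will show that $\chi=0$ for a suitable $y$. There are two cases.

Suppose the value group is dense in $\R$. Choose $y$ with $v(y)>3\gamma/4$, so that \eqref{large} applies when $v(n)\le\gamma/2$. Let $0\le v(t)\le\gamma/4$. We apply Lemma~\ref{HJ} with $H=R(L)$ and $A=\{1,t\}$, taking $z_1,\ldots,z_N$ to have distinct values in $(0,\gamma/4)$. The elements \eqref{grid} are units, and every non-empty subsum has value in $(0,\gamma/4)$. We obtain $\epsilon$ with $v(\epsilon)<\gamma/4$ and $\epsilon,t\epsilon\in S$. By \eqref{large}, $\chi(t)=\chi(t\epsilon)-\chi(\epsilon)=0$. Such elements $t$ generate $L^\times$, so $\chi=0$.

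Suppose the value group is $\Z$. Then the residue field is infinite. Choose $y$ with $v(y)=\gamma$, and let $0\le v(t)<\gamma$. This time we take the $z_j$ to be units whose residues avoid finitely many hyperplanes, so that the elements \eqref{grid} and the non-empty subsums are all units. We obtain a unit $\epsilon$ with $\epsilon,t\epsilon\in S$, and again $\chi(t)=0$. Thus $\chi$ kills all units, and it kills a uniformizer if $\gamma\ge2$. If $\gamma=1$, it kills the uniformizer $-y$ by \eqref{chi}. So $\chi=0$ in this case as well.
\end{proof}

\begin{lem}
\label{norms}
If $1+\m\subset R(L)$, then $R(L)=L^\times$.
\end{lem}

\begin{proof}
Suppose $t\notin R(L)$. Then $t\notin(1+\m)L^{\times p}$. After multiplying by a $p$th power, we may assume either that $v(t)\notin p\Gamma_v$, or that $t$ is a unit whose residue is not a $p$th power. Let $\theta^p=t$. In both cases, $\Gal(L(\theta)/L)$ acts trivially on the residue field of $L(\theta)$, and
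$$v\Bigl(\sum_{i=0}^{p-1}a_i\theta^i\Bigr)=\min_i v(a_i\theta^i)\qquad(a_i\in L).$$
The trace of this sum is $pa_0$, so $v(\Tr\, g)\ge v(p)+v(g)$ for all $g\in L(\theta)$.

Let $x\in L$ with $0<v(x)\le v(p)$. By hypothesis, $1+x$ is the norm of some $e\in L(\theta)$. The residue of $e$ has $p$th power $1$, so $e=1+f$ with $v(f)>0$. The Galois group acts freely on its own non-empty proper subsets, so expanding the norm gives
$$1+x=1+\Nm f+\Tr\, g,$$
where $g$ is a sum of non-empty products of conjugates of $f$. Now $v(\Tr\, g)>v(p)\ge v(x)$, so $\Nm f/x\in1+\m$, and therefore $x$ is a norm. These $x$ generate $L^\times$. Hence $\{t,x\}=0$ for all $x\in L^\times$, contrary to the choice of $t$.
\end{proof}

Combining the two lemmas, we obtain:

\begin{prop}
\label{wild}
If $1<[L^\times:R(L)]<\infty$, then $L$ is a finite extension of $\Q_p$.
\end{prop}

\section{The Hasse principle}

In this section, we describe a radical of finite index in local terms and prove Theorem~\ref{up}. For a valuation $v$ on a field $E$, let $E_v$ be the henselization, and put
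$$H_v=(1+p^2\m_v)E^{\times p}.$$
We call $v$ \emph{tame} if its residue characteristic is not $p$ and $\Gamma_v\ne p\Gamma_v$.

Next, let $u$ be a possibly trivial valuation on $E$ with $p$-divisible value group and residue field $\kappa$ of characteristic $0$. Let $w$ be a valuation on $\kappa$ of rank one and residue characteristic $p$, with completion $L$, and let $v$ be the composite of $u$ and $w$. Composing $\phi_u$ with $k_1\kappa\to k_1L$, we get a map
\begin{equation}
\label{phi}
\phi\colon E^\times\to k_1L.
\end{equation}
Since $\kappa$ is dense in $L$ and $1+p^2\m_L\subset L^{\times p}$, this map is onto and has kernel $H_v$. By Lemma~\ref{residue}, it defines a symbol on $E$ with values in $k_2L$. Consequently,
\begin{equation}
\label{image}
\phi(R(E))\subset R(L)/L^{\times p}.
\end{equation}

We call $v$ \emph{$p$-adic} if it arises in this way with $L$ finite over $\Q_p$, and \emph{special} if it is tame or $p$-adic. If $v$ is special, then $\Gamma_v\ne p\Gamma_v$, and $p$ is a unit in every valuation ring properly containing $\cO_v$. A class in $k_1E_v$ is \emph{ramified} if its image in $\Gamma_v/p\Gamma_v$ is non-zero.

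\begin{lem}
\label{special}
Let $v$ be a special valuation on $E$.
\begin{enumerate}
\item We have $E^\times/H_v\cong k_1E_v$, and every symbol $(c,b)$ on $E$ with $H_v\subset\ker c$ extends to $E_v$.
\item If $v$ is tame and $t\in k_1E_v$ is ramified, then its annihilator in $k_1E_v$ is spanned by the class of $-t$.
\item If $v$ is $p$-adic or $\dim k_1E_v\ge2$, then $R(E)\subset H_v$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\m$ be the maximal ideal of $E_v$. The fields $E$ and $E_v$ have the same residue field and value group. In the tame case $p^2\m=\m$, and in the $p$-adic case $\m$ is generated by an element of $E$ and $p^2\m$ is a power of $\m$. In both cases, it follows that $E_v^\times=E^\times(1+p^2\m)$. As $1+p^2\m\subset E_v^{\times p}$, we get the isomorphism in (1), and $c$ extends to $E_v^\times$. To verify $c(x)\perp c(1-x)$, we may assume by symmetry that $v(x)\ge v(1-x)$. Choose $x_0\in E$ with $x_0/x\in1+p^2\m$. Then also $(1-x_0)/(1-x)\in1+p^2\m$, so the relation for $x$ follows from that for $x_0$.

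For (2), let $\theta^p=t$. The extension $E_v(\theta)/E_v$ is totally ramified and its principal units are $p$th powers. Its multiplicative group is therefore generated by $E_v^\times$, $\theta$, and $p$th powers. Finally, $\Nm\theta\in -tE_v^{\times p}$.

In the $p$-adic case, (3) follows from \eqref{image} and Proposition~\ref{facts}(3). In the tame case, the ramified classes span $k_1E_v$, so there are two independent ones, $t_1$ and $t_2$. An element of $R(E)$ annihilates $-t_1$ and $-t_2$, so its class is zero by (2).
\end{proof}

For the rest of the section, assume that $R(F)$ has finite index, and let $(c,b)$ be the universal symbol, with $V=F^\times/R(F)$.

\begin{lem}
\label{atoms}
The projectors of $(c,b)$ commute with each other and form a Boolean algebra.
\end{lem}

\begin{proof}
A projector $\pi$ determines an endomorphism $e_\pi$ of $k_2F$ such that
$$e_\pi b(x,y)=b(\pi x,\pi y)=b(\pi x,y)=b(x,\pi y)\qquad(x,y\in V).$$
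If $\pi'$ is another projector, then
$$b(\pi\pi'x,y)=e_\pi b(\pi'x,y)=e_\pi b(x,\pi'y)=b(\pi x,\pi'y)=b(\pi'\pi x,y).$$
By non-degeneracy, $\pi\pi'=\pi'\pi$. Thus $\pi\pi'$ and $1-\pi$ are self-adjoint idempotents. Applying them to both arguments of $b$ gives $e_\pi e_{\pi'}b$ and $(1-e_\pi)b$ respectively, so they are projectors.
\end{proof}

Let $\pi_1,\ldots,\pi_m$ be the atoms of this Boolean algebra, and put
$$V_i=\pi_iV,\qquad c_i=\pi_ic,\qquad H_i=\ker c_i.$$
We call the $V_i$ the \emph{components} of $V$. Their orthogonal direct sum is $V$, and each $(c_i,b)$ is a non-degenerate indecomposable symbol. Since the components are canonical, every automorphism of $F$ permutes them.

\begin{lem}
\label{tame}
If $\dim V_i\ge2$ and $v$ is a tame valuation with $1+\m_v\subset H_i$, then $H_i=H_v$.
\end{lem}

\begin{proof}
Let $X$ and $Y$ be the images of $c^{-1}(V_i)$ and $H_i$ in $k_1F_v=F^\times/H_v$. They annihilate each other and together span $k_1F_v$. Since $X$ maps onto $V_i$, it has dimension at least $2$. By Lemma~\ref{special}(2), $Y$ contains no ramified class. So $X$ contains a ramified class $t$, and $Y$ lies in the span of $-t$. All non-zero classes in this span are ramified, so $Y=0$.
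\end{proof}

\begin{prop}
\label{local}
If $\dim V_i=1$, then $p=2$ and $H_i$ is the set of positive elements of an ordering. If $\dim V_i\ge2$, then $H_i=H_v$ for a special valuation $v$.
\end{prop}

\begin{proof}
Suppose $\dim V_i=1$. Since $b(x,x)=b(x,c_i(-1))$ is not identically zero on $V_i$, we have $-1\notin H_i$ and $p=2$. The elements $y$ and $1-y$ cannot both lie outside $H_i$. Taking $y\in-H_i$ gives $1+H_i\subset H_i$, so $H_i$ is a positive cone.

Suppose $\dim V_i\ge2$. Call a valuation $u$ \emph{compatible} if $p\notin\m_u$ and $1+\m_u\subset H_i$. The trivial valuation is compatible. The intersection of a chain of valuation rings is a valuation ring whose maximal ideal is the union of their maximal ideals. By Zorn's lemma, there is thus a compatible $u$ with $\cO_u$ minimal. If $\Gamma_u\ne p\Gamma_u$, we are done by Lemma~\ref{tame}.

Otherwise, $c_i=\bar c\phi_u$, where, by Lemma~\ref{residue}, $(\bar c,b)$ is a non-degenerate indecomposable symbol on the residue field $\kappa$. By the minimality of $\cO_u$, no non-trivial valuation of $\kappa$ is compatible with $\bar H=\ker\bar c\subset\kappa^\times$. On the other hand, Proposition~\ref{topology} gives a non-trivial valuation $w$ on $\kappa$ and a non-zero $d\in p\m_w$ with $1+d\cO_w\subset\bar H$.

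If a prime ideal $\q$ of $\cO_w$ does not contain $d$, then $\q\subset d\cO_w$ and $p\notin\q$. The localization at $\q$ is then compatible, so $\q=0$. Hence $\cO_w$ has a smallest non-zero prime. Localizing at it does not change the topology, so we may assume that $w$ has rank one. By continuity, $(\bar c,b)$ extends to a symbol $(\hat c,b)$ on the completion $L$. If the residue characteristic of $w$ were not $p$, then $1+\m_w$ would consist of $p$th powers in $L$, and $w$ would be compatible. So the residue characteristic is $p$, and $\kappa$ has characteristic $0$.

By \eqref{image}, $R(L)$ has finite index. Moreover $k_2L\ne0$, because $b$ is non-zero on $V_i$. By Proposition~\ref{wild}, $L$ is finite over $\Q_p$, so the composite $v$ of $u$ and $w$ is $p$-adic. The linear map on $k_2L\cong\Z/p\Z$ defined by $(\hat c,b)$ is non-zero, hence injective. Therefore $\ker\hat c\subset R(L)=L^{\times p}$, and $H_i$ is the kernel of \eqref{phi}, which is $H_v$.
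\end{proof}

We are now ready to prove Theorem~\ref{up}.

\begin{proof}
Let $F_i$ be the real closure or the henselization provided by Proposition~\ref{local}. Then $k_1F_i\cong V_i$, and $(c_i,b)$ extends to $F_i$. This is clear for a real closure and is Lemma~\ref{special}(1) otherwise. Thus $F^\times\to\bigoplus_ik_1F_i$ is onto with kernel $R(F)$. Each $e_{\pi_i}$ factors through $k_2F_i$, and their sum is the identity, so $k_2F\to\bigoplus_ik_2F_i$ is injective.

For a finite Galois module $M$ over $F$, let $C(M)$ be the mapping cone of the restriction map on continuous cochains $C^*(F,M)\to\bigoplus_iC^*(F_i,M)$. There is an exact sequence
\begin{multline*}
H^1(F,M)\to\bigoplus_iH^1(F_i,M)\to H^1(C(M))\\
\to H^2(F,M)\to\bigoplus_iH^2(F_i,M).
\end{multline*}
By Proposition~\ref{facts}(1) and the previous paragraph, $H^1(C(\F_p))=0$.

Take $M$ to be the permutation module over $\F_p$ on the $F$-embeddings of $K$ in a separable closure. The Galois group acts through a $p$-group, so $M$ has a filtration with $[K:F]$ quotients, all isomorphic to $\F_p$. As $C$ is an exact functor, $H^1(C(M))=0$. By Shapiro's lemma, this implies that
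$$k_2K\to\bigoplus_ik_2(K\otimes_FF_i)$$
is injective, where $k_n$ of a product of fields means the product of their groups $k_n$. Hence the kernel of
$$K^\times\to\bigoplus_ik_1(K\otimes_FF_i)=\bigoplus_iH^1(F_i,M)$$
is contained in $R(K)$. This kernel contains $R(F)$. By the same filtration, the target has dimension at most $[K:F]\dim V$. The theorem follows.
\end{proof}

\section{Hilbert's Theorem 90}

In this section, we prove Theorem~\ref{main}. Let $K/F$ be cyclic of degree $p$ with group $\langle\sigma\rangle$. A valuation $v$ on $K$ is \emph{invariant} if $\sigma\cO_v=\cO_v$. An automorphism of finite order of an ordered group is trivial, so in this case $v(\Nm y)=p\,v(y)$. In particular,
\begin{equation}
\label{values}
v(F^\times)=\Gamma_v\qquad\text{if $v$ is invariant and $\Gamma_v=p\Gamma_v$}.
\end{equation}

The valuations attached to different components need not be independent, so we need an approximation lemma for incomparable valuations. It is a variant of Ribenboim's approximation theorem. We write $\cO\cO'$ for the ring generated by $\cO$ and $\cO'$.

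\begin{lem}
\label{approx}
Let $v_1,\ldots,v_n$ be valuations on $K$, with rings $\cO_j$ and maximal ideals $\m_j$, and let $x\in K^\times$. Suppose that for each $j>1$, the rings $\cO_1$ and $\cO_j$ are incomparable, and $x$ and $p$ are units of $\cO_1\cO_j$. Then there exists $y\in K^\times$ with
$$y/x\in1+p^2\m_1,\qquad y\in1+p^2\m_j\quad(j>1).$$
If $x\in F$ and all the $v_j$ are invariant, we can take $y\in F$.
\end{lem}

\begin{proof}
We may assume $n>1$. Let $\alpha_j=|v_j(x)|+2v_j(p)$, and fix $j>1$. One of the elements $x^{\pm1}p^{-2}$ of $\cO_1\cO_j$ has value $-\alpha_1$ at $v_1$. Writing it as a sum of products, we find $g\in\cO_j$ with $v_1(g)\le-\alpha_1$. Multiplying by an element of $\cO_j\setminus\cO_1$ makes the inequality strict. Symmetrically, there exists $f\in\cO_1$ with $v_j(f)<-\alpha_j$. Then $e_j=f/g$ satisfies $v_1(e_j)>\alpha_1$ and $v_j(e_j)<-\alpha_j$.

Choose positive integers $n_j$ such that, for each $l>1$, the negative elements among the $n_jv_l(e_j)$ are distinct. Then $e=\sum_{j>1}e_j^{n_j}$ satisfies
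$$v_1(e)>\alpha_1,\qquad v_j(e)<-\alpha_j\quad(j>1),$$
and $y=(x+e)/(1+e)$ has the required properties. If the valuations are invariant, $\Nm e$ satisfies the same inequalities, and we use it in place of $e$.
\end{proof}

Assume now that $R(K)$ has finite index. From here on, $V$, $V_i$, $c_i$, and $H_i$ denote the objects of \S4 for the field $K$.

\begin{prop}
\label{invariant}
If $\sigma V_i=V_i$, then $H_i=H_v$ for an invariant special valuation $v$. Its restriction $v_0$ to $F$ is special, and $R(F)\subset H_{v_0}$.
\end{prop}

\begin{proof}
We have $\sigma H_i=H_i$. No ordering is preserved by a non-trivial automorphism of finite order, so Proposition~\ref{local} shows that $\dim V_i\ge2$ and $H_i=H_v$ with $v$ special.

Suppose $v$ is not invariant. As $\sigma$ has finite order, $\cO_v$ and $\sigma\cO_v$ are incomparable. Let $\cO_u$ be the ring they generate. Both $\cO_u$ and $\sigma\cO_u$ contain the valuation ring $\sigma\cO_v$, so they are comparable and hence equal. Since $\cO_u$ properly contains $\cO_v$, the element $p$ is a unit in it. By Lemma~\ref{approx},
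$$\cO_u^\times\subset H_v\cdot\sigma H_v=H_i.$$
It follows that $\Gamma_u\ne p\Gamma_u$, so $u$ is tame, and $H_i=H_u$ by Lemma~\ref{tame}. We may therefore replace $v$ by $u$ and assume that $v$ is invariant. Then $v$ is the only extension of $v_0$ to $K$, so $K_v=K\otimes_FF_{v_0}$.

Suppose $v$ is tame. Since $p\Gamma_v\subset\Gamma_{v_0}$, the group $\Gamma_{v_0}$ cannot be $p$-divisible, for it would then equal $\Gamma_v$. So $v_0$ is tame. If $\dim k_1F_{v_0}\le1$, the maximal pro-$p$ Galois group of $F_{v_0}$ would be procyclic. The same would then hold for $K_v$, contrary to $\dim k_1K_v=\dim V_i\ge2$. So Lemma~\ref{special}(3) gives $R(F)\subset H_{v_0}$.

Suppose $v$ is $p$-adic, composed of $u$ and $w$ as in \S4. Then $\cO_u=\cO_v[1/p]$ is invariant, so $u(F^\times)$ is $p$-divisible by \eqref{values}. The residue field of $u|_F$ is a subfield of that of $u$, so its completion at $w$ is also finite over $\Q_p$. Thus $v_0$ is $p$-adic, and Lemma~\ref{special}(3) applies again.
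\end{proof}

We now complete the proof of Theorem~\ref{main}.

\begin{proof}
By Theorem~\ref{up}, either hypothesis implies that $R(K)$ has finite index. The projection formula $\{x,\Nm z\}=\cores\{x,z\}$ gives $\Nm R(K)\subset R(F)$, so the right-hand side of the asserted equality is contained in the left. Conversely, let $z\in K^\times$ with $r=\Nm z\in R(F)$. We must find $y\in F^\times$ such that $c(z/y)\in(\sigma-1)V$.

Let $I$ be the set of $i$ with $\sigma V_i=V_i$. For $i\in I$, choose $v_i$ as in Proposition~\ref{invariant}, with ring $\cO_i$, and let $K_i/F_i$ be the corresponding extension of henselizations. It is cyclic with group $\langle\sigma\rangle$. By that proposition, $r=s^p$ for some $s\in F_i$. Then $z/s$ has norm $1$, so it lies in $(K_i^\times)^{\sigma-1}$ by the classical Theorem 90. By Lemma~\ref{special}(1), $k_1K_i=V_i$, and $s$ is congruent modulo $F_i^{\times p}$ to some $x_i\in F^\times$. Thus
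\begin{equation}
\label{fixed}
c_i(z)\in c_i(x_i)+(\sigma-1)V_i\qquad(i\in I).
\end{equation}

We next replace the $x_i$ by a single element. For distinct $i,j\in I$, we have
$$(\cO_i\cO_j)^\times K^{\times p}\supset H_iH_j=K^\times.$$
So the invariant valuation ring $\cO_i\cO_j$ has $p$-divisible value group. It therefore differs from $\cO_i$ and from $\cO_j$. This shows that $\cO_i$ and $\cO_j$ are incomparable and that $p$ is a unit of $\cO_i\cO_j$. For fixed $i$, the rings $\cO_i\cO_j$ with $j\neq i$ form a chain. Applying \eqref{values} to the smallest one, we can multiply $x_i$ by an element of $F^{\times p}$ to make it a unit in all of them. Lemma~\ref{approx} now gives $y_i\in F^\times$ with $c_i(y_i)=c_i(x_i)$ and $c_j(y_i)=0$ for $j\in I\setminus\{i\}$. Put $y=\prod_{i\in I}y_i$. By \eqref{fixed},
$$c_i(z/y)\in(\sigma-1)V_i\qquad(i\in I).$$

It remains to consider $W=\bigoplus_{i\notin I}V_i$. Its components are permuted in orbits of length $p$, so $W$ is a free $\F_p[\sigma]$-module. Let $i\notin I$. If $g\in K^\times$ and $c(g)\in V_i$, then $c_i(\Nm g)=c(g)$, so $c_i(F^\times)=V_i$. For $x\in F^\times$, we have $\{r,x\}=0$, and applying $e_{\pi_i}$ gives $c_i(r)\perp c_i(x)$. Hence $c_i(r)=0$.

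As $\Nm(z/y)=r/y^p$, the projection of $c(z/y)$ to $W$ is killed by $1+\sigma+\cdots+\sigma^{p-1}$. By freeness, it lies in $(\sigma-1)W$. Therefore $c(z/y)\in(\sigma-1)V$, as required.
\end{proof}

\section{Amitsur's theorem}

In this section, we prove Theorem~\ref{sharp}. We identify $k_2E$ with $\Br(E)[p]$ and use two facts about generic splitting.

The first is Amitsur's theorem \cite[Theorem 5.4.1]{GS}: if $X$ is a Severi--Brauer variety over $E$ with class $\gamma$, then the kernel of $\Br(E)\to\Br(E(X))$ is generated by $\gamma$. The second is its analogue for Weil restrictions \cite{MT}: if $E'/E$ is a finite separable field extension and $X$ is the Weil restriction of a Severi--Brauer variety over $E'$ with class $\delta$, then this kernel is generated by $\cores\,\delta$. Indeed, the kernel is the image of the Galois-invariant part of the geometric Picard group. That part is generated by $\cO(1,\ldots,1)$, whose image is $\pm\cores\,\delta$.

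Let $F_0=\Q(\zeta)(a,r,s,s')$ be a rational function field in four variables. Put $\theta=\sqrt[p]{a}$, $\rho=\sqrt[p]{r}$, and $\alpha=\{s,s'\}$. We call a countable extension $E$ of $F_0$ \emph{admissible} if $F_0$ is algebraically closed in $E$ and $\alpha$ is non-zero over $E(\rho)$. The field $F_0$ is admissible. Admissibility is preserved by adjoining an indeterminate and by taking unions of increasing sequences. We write $\cores$ for the corestriction from $E(\theta)$ to $E$.

\begin{lem}
\label{steps}
Let $E$ be admissible. Each of the following can be achieved over a suitable admissible extension $E'$ of $E$.
\begin{enumerate}
\item A given $\beta\in k_2E$ becomes a multiple of $\alpha$.
\item For a given $z\in E(\theta)^\times$ which is not a $p$th power in $E(\theta,\rho)$, there is $w\in E'(\theta)^\times$ with $\cores\{z,w\}=\alpha$.
\item A given $\delta\in k_2E(\theta)$ with $\cores\,\delta=0$ becomes zero.
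\end{enumerate}
\end{lem}

\begin{proof}
In each case, $E'$ will be the function field of a geometrically integral variety over $E$, so we need only ensure that $\alpha$ survives in $E'(\rho)$.

For (1), put $\gamma=\beta-j\alpha$ if $\beta=j\alpha$ over $E(\rho)$ for some $j$, and put $\gamma=\beta-\alpha$ if there is no such $j$. In neither case is $\alpha$ a multiple of $\gamma$ over $E(\rho)$. By Amitsur's theorem, the function field of a Severi--Brauer variety of $\gamma$ is admissible. Note that in the second case, $\beta$ becomes equal to $\alpha$.

For (2), let $t$ be an indeterminate, $w=t-\theta$, and $\beta=\cores\{z,w\}\in k_2E(t)$. Over $E(\theta,\rho)(t)$, we have $\beta=\sum_i\{\sigma^iz,\,t-\sigma^i\theta\}$. Its residue at $t=\theta$ is the class of $z^{\pm1}$, which is non-trivial. Hence $\beta$ is not a multiple of $\alpha$ over $E(\rho)(t)$, and we apply the second case of (1) to $E(t)$.

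For (3), take the function field of the Weil restriction to $E$ of a Severi--Brauer variety of $\delta$. Then $\delta$ splits over $E'(\theta)$. The second fact above, applied to $E(\theta,\rho)/E(\rho)$, shows that $\Br(E(\rho))$ injects into $\Br(E'(\rho))$.
\end{proof}

We can now finish the proof of Theorem~\ref{sharp}.

\begin{proof}
Over a countable field, there are only countably many $\beta$, $z$, and $\delta$ as in Lemma~\ref{steps}. Their hypotheses are preserved by the extensions constructed there. Treating them in succession, we obtain a chain $F_0\subset F_1\subset\cdots$ of admissible fields in which $F_{n+1}$ achieves (1)--(3) for all data defined over $F_n$. Let $F=\bigcup_nF_n$ and $K=F(\theta)$.

The field $F$ is admissible, so $K/F$ is cyclic of degree $p$ and $r\notin F^{\times p}$. By (1), $k_2F$ is generated by $\alpha$ and has order $p$. By (3), $\cores\colon k_2K\to k_2F$ is injective. By (2), applied to $z=s$, it is surjective. So $k_2K$ has order $p$ as well.

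For $x\in F^\times$, the class $\{r,x\}$ is a multiple of $\alpha$ which vanishes over $F(\rho)$, so it is zero. Thus $r\in R(F)$, and in particular $r=\Nm z$ for some $z\in K^\times$. On the other hand, (2) shows that every element of $R(K)$ is a $p$th power in $K(\rho)$. By Kummer theory, $R(K)\subset r^{\Z}K^{\times p}$. Hence every element of $F^\times(K^\times)^{\sigma-1}R(K)$ has norm in $F^{\times p}$, and $z$ is not such an element.
\end{proof}

\begin{thebibliography}{BFLQ}

\bibitem[BL]{BL} K.~J. Becher and D.~B. Leep, The Kaplansky radical of a quadratic field extension, \emph{J. Pure Appl. Algebra} \textbf{218} (2014), 1577--1582.

\bibitem[BS]{BS} V. Bergelson and D.~B. Shapiro, Multiplicative subgroups of finite index in a ring, \emph{Proc. Amer. Math. Soc.} \textbf{116} (1992), 885--896.

\bibitem[BFLQ]{BFLQ} S. Blumer, J. Feuerpfeil, L.~C. Lopes, and C. Quadrelli, A cohomological translation of the Kaplansky radical for profinite groups, arXiv:2606.31547.

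\bibitem[C]{Cordes} C.~M. Cordes, Kaplansky's radical and quadratic forms over non-real fields, \emph{Acta Arith.} \textbf{28} (1975), 253--261.

\bibitem[EP]{EP} A.~J. Engler and A. Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem[GS]{GS} P. Gille and T. Szamuely, \emph{Central Simple Algebras and Galois Cohomology}, Cambridge University Press, 2006.

\bibitem[HJ]{HJ} A.~W. Hales and R.~I. Jewett, Regularity and positional games, \emph{Trans. Amer. Math. Soc.} \textbf{106} (1963), 222--229.

\bibitem[IL]{IL} B.-H. Im and M. Larsen, Some applications of the Hales--Jewett theorem to field arithmetic, \emph{Israel J. Math.} \textbf{198} (2013), 35--47.

\bibitem[K]{Kap} I. Kaplansky, Fr\"ohlich's local quadratic forms, \emph{J. Reine Angew. Math.} \textbf{239/240} (1969), 74--77.

\bibitem[KN1]{KN1} D. Kijima and M. Nishi, Kaplansky's radical and Hilbert Theorem 90, \emph{Hiroshima Math. J.} \textbf{11} (1981), 443--456.

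\bibitem[KN2]{KN2} D. Kijima and M. Nishi, Kaplansky's radical and Hilbert Theorem 90. II, \emph{Hiroshima Math. J.} \textbf{13} (1983), 29--37.

\bibitem[M]{Mer} A.~S. Merkurjev, Simple algebras and quadratic forms, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{55} (1991), 218--224.

\bibitem[MS]{MS} A.~S. Merkurjev and A.~A. Suslin, $K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{46} (1982), 1011--1046.

\bibitem[MT]{MT} A.~S. Merkurjev and J.-P. Tignol, The multipliers of similitudes and the Brauer group of homogeneous varieties, \emph{J. Reine Angew. Math.} \textbf{461} (1995), 13--47.

\bibitem[P]{P} P. Pstr\k{a}gowski, The Elementary Type Conjecture is true, arXiv:2612.34634.

\bibitem[S]{Serre} J.-P. Serre, \emph{Local Fields}, Springer, 1979.

\bibitem[T]{Tu} G. Turnwald, Multiplicative subgroups of finite index in a division ring, \emph{Proc. Amer. Math. Soc.} \textbf{120} (1994), 377--381.

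\end{thebibliography}

\end{document}
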